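\documentclass[11pt,letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}
\usepackage[ruled,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RM}{\textsc{ReserveMatch}}

\begin{document}

\title{Dynamic Weighted Matching Beyond\\ One Half of the Optimal Online Policy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider weighted matching on general graphs when agents arrive by Poisson processes and leave without warning at type-specific rates. Collina et al.\ introduced a $(1/8)$-competitive policy for this problem. Arnosti et al.\ recently reached the optimal competitive ratio of $1/2$, which is also the best known polynomial-time guarantee against the optimal \emph{online} policy. We give a polynomial-time policy that earns at least $0.56$ of the optimal online value. With different parameters, the same policy is $0.351$-competitive against the optimum in hindsight for arbitrary patience distributions whose standard deviation is at most their mean, improving the previous bound of $0.192$ for that class.
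\end{abstract}

\section{Introduction}

A carpooling service, a kidney exchange and an online game all pair up participants who come and go. In these markets the same participant can be used in two ways. She can be matched on arrival with someone who is waiting, or she can wait and become an option for someone who arrives later. Waiting is risky, since she may leave at any moment without notice.

Collina, Immorlica, Leyton-Brown, Lucier and Newman~\cite{Collina} modeled this with Poisson arrivals, exponentially distributed patience, and match values that depend on the agents' types. Their main theorem gives an online policy that is an $8$-approximation to a linear program, LP-UB, and hence to the optimum in hindsight. In that model the competitive ratio is now settled: Arnosti, Niazadeh, Nuti and Simon~\cite{ANNS} achieve $1/2$, and no online policy can do better~\cite{Kessel}. The impossibility comes from not knowing the future. It does not limit how close an efficient policy can come to the best online policy, yet on general graphs nothing better than $1/2$ was known for that benchmark either~\cite{YanVarma}.

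Our main result (Theorem~\ref{thm:online}) is a polynomial-time policy that earns at least $0.56$ of the optimal online value, for arbitrary graphs, values, and arrival and departure rates. It can be combined with the policy of~\cite{ANNS} so that the optimal competitive ratio is kept as well (Corollary~\ref{cor:both}). Our second result (Theorem~\ref{thm:general}) keeps the benchmark of Collina et al.\ and weakens their hypothesis. It gives a $2.85$-approximation to LP-UB whenever each type's patience has variance at most its squared mean. The best competitive ratio we know of under this hypothesis is $0.192$~\cite{Li}, and ours is $0.351$.

The policy is simple. When an agent arrives, the waiting agents make her offers at random, with probabilities taken from an LP solution. She accepts the best offer if it exceeds a reserve value for her type, and otherwise she waits. In addition, if the LP matches a type mostly on arrival, then a small random share of that type is held back to wait without seeing any offers.

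The difficulty is that an agent joins the pool only when she fails to match on arrival, so the supply of waiting agents is correlated with the pool itself. In the worst case, agents of a useful type are matched on arrival exactly when the pool is short of them. We make no attempt to determine these correlations. Instead, we derive a differential inequality for the probability that a future arrival will get no good offer, and within it we bound the supply in two ways. While a shortage is likely, matches on arrival cannot cover all of it, because their total probability is limited. Once a shortage is unlikely this argument fails, and we rely on the held agents. The result is a bound on the policy's value that is affine in the unknown probabilities of matching on arrival. We choose the reserves so that these unknowns cancel.

\subsection{Related Literature}

The model is due to Collina et al.~\cite{Collina} and, independently, Aouad and Sarita\c{c}~\cite{AS}. Against the optimum in hindsight, Kessel et al.~\cite{Kessel} proved that $1/2$ is the optimal ratio when only one type can wait. Patel and Wajc~\cite{PW} obtained $1-1/\sqrt e$ for bipartite markets in which only one side can wait. Arnosti and Simon~\cite{ArnostiSimon} obtained $1/2$ on general graphs with equal departure rates, and Arnosti et al.~\cite{ANNS} removed that restriction. These theorems are stated for exponential patience. Li, Wang and Yan~\cite{Li} allow general patience distributions and obtain $0.192$ under the variance condition above.

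Against the optimal online policy, Aouad and Sarita\c{c} obtained $\frac14(1-1/e)$ on general graphs, $\frac12(1-1/e)$ on bipartite graphs, and $1-1/e$ when only one side can wait. AmaniHamedani et al.~\cite{AAPS} improved each of these by a small constant. The first two bounds were then superseded by the $1/2$ of~\cite{ANNS}, so our result is new even for bipartite graphs when both sides can wait. Yan and Varma~\cite{YanVarma} prove NP-hardness for matching with impatient agents and tabulate the known guarantees. In discrete-time bipartite matching, Papadimitriou et al.~\cite{PPSW} were the first to pass $1/2$ against the online optimum. One limit of our approach should be noted: the LP we round can exceed the online optimum by a factor of $e/(e-1)$~\cite{Kessel}. We do not close the gap between $0.56$ and $1-1/e$.

Several of our ingredients come from this literature. The LP for online policies, and the idea of randomly designating agents to wait, are from~\cite{AS}. Letting each waiting agent make offers, so that it is consumed at a bounded rate, follows~\cite{PW,AAPS}. The closest work in method is~\cite{ArnostiSimon,ANNS}, from which we take the plan of bounding the availability of a set of types by a linear expression and pricing types by a fixed point. Related vertex prices appear in Gravin and Wang~\cite{GravinWang}, and splitting value into reserve and surplus is standard for prophet inequalities~\cite{SamuelCahn}. The new ingredient is the availability bound of Lemmas~\ref{lem:drift} and~\ref{lem:affine}. In it, matches with later agents are absorbed by the offer rates, only matches on arrival need to be priced, and held agents take over where that price is too high.

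\section{Preliminaries}

There is a finite set $X$ of types, and the market is empty at time $0$. Agents of type $x$ arrive by a Poisson process of rate $\lambda_x>0$. Each has a \emph{patience} distributed as a random variable $D_x\ge0$ with finite mean $1/\mu_x$, where $\mu_x=\infty$ means $D_x=0$. All arrival processes and patiences are independent. In the \emph{exponential model}, which is the model of~\cite{Collina}, each $D_x$ is exponential or identically zero.

Agent $i$ arrives at time $a_i$ and departs at time $d_i$, where $d_i-a_i$ is its patience. It is \emph{present} during $[a_i,d_i)$, and \emph{available} while present and unmatched. An agent can be matched at the instant of its arrival or while it is available. Matching an agent of type $x$ with a later-arriving agent of type $y$ has value $v_{xy}\ge0$. We do not need $v_{xy}=v_{yx}$.

An \emph{online policy} knows the rates, distributions and values, observes arrivals and departures as they happen, and makes irrevocable matches. A \emph{policy with hindsight} also knows all arrival and departure times. If $V(T)$ is the expected value of the matches made by time $T$, divided by $T$, then the \emph{value} of the policy is $\liminf_{T\to\infty}V(T)$. For statements about running time, the finite rates and the values are rationals written in binary.

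\subsection{Poisson Processes}

We use the following standard compensation formula; see~\cite{Bremaud}.

\begin{fact}\label{fact:comp}
Let the points $t_k$ of a Poisson process of rate $\lambda$ carry i.i.d.\ marks $\xi_k$. Suppose the marked process is adapted to a filtration $(\mathcal F_t)$, and that its part after time $t$ is independent of $\mathcal F_t$ for every $t$. If $H(t,\xi)$ is predictable and is either bounded or nonnegative, then
\[
\E\Big[\sum_{t_k\le T}H(t_k,\xi_k)\Big]=\lambda\int_0^T\E[H(t,\xi)]\,dt,
\]
where $\xi$ is an independent mark.
\end{fact}

\section{Two Upper Bounds}

In both programs below, $\alpha_{xy}$ stands for the fraction of type-$y$ agents that are matched with an earlier agent of type $x$. The first program is that of Collina et al.~\cite{Collina}.
\begin{alignat*}{3}
\textbf{LP-UB:}\quad&\text{maximize}\quad&&\sum_{x,y}v_{xy}\alpha_{xy}\lambda_y\\
&\text{subject to}\quad&&0\le\alpha_{xy}\le\lambda_x/\mu_x&\quad&\forall x,y\in X,\\
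&&&\sum_y\alpha_{xy}\lambda_y+\sum_y\alpha_{yx}\lambda_x\le\lambda_x&&\forall x\in X.
\end{alignat*}
The second, following Aouad and Sarita\c{c}~\cite{AS}, has a further variable $n_x$ for the average number of available agents of type $x$. It records that an online policy loses agents to departure in proportion to the number it keeps waiting.
\begin{alignat*}{3}
\textbf{LP-ON:}\quad&\text{maximize}\quad&&\sum_{x,y}v_{xy}\alpha_{xy}\lambda_y\\
&\text{subject to}\quad&&0\le\alpha_{xy}\le n_x&\quad&\forall x,y\in X,\\
&&&\mu_xn_x+\sum_y\alpha_{xy}\lambda_y+\sum_y\alpha_{yx}\lambda_x\le\lambda_x&&\forall x\in X.
\end{alignat*}
If $\mu_x=\infty$ we set $n_x=0$ and omit the term $\mu_xn_x$. The next lemma is known, and we prove it for completeness.

\begin{lemma}\label{lem:ub}
No policy, even with hindsight, has value greater than that of LP-UB. In the exponential model, no online policy has value greater than that of LP-ON.
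\end{lemma}

\begin{proof}
Fix a policy and a horizon $T$. Let $\Psi_{xy}$ count the matches made by time $T$ between an agent of type $x$ and a later agent of type $y$, and put $\alpha_{xy}=\E[\Psi_{xy}]/(\lambda_yT)$. The objective at $\alpha$ equals $V(T)$, so it suffices to check feasibility.

In each match counted by $\Psi_{xy}$, the later agent arrives while the earlier one is present. Hence $\E[\Psi_{xy}]\le\lambda_xT\cdot\lambda_y/\mu_x$. Each agent is matched at most once, so $\sum_y\E[\Psi_{xy}+\Psi_{yx}]\le\lambda_xT$. These are the constraints of LP-UB.

Now take an online policy in the exponential model. Let $N_x(t)$ be the number of available agents of type $x$ just before time $t$, and put $n_x=\frac1T\int_0^T\E[N_x(t)]\,dt$. The earlier agent of a match is available when the later one arrives, so Fact~\ref{fact:comp} gives $\E[\Psi_{xy}]\le\lambda_yTn_x$. If $\mu_x<\infty$, then given the past each available agent of type $x$ departs at rate $\mu_x$. So in expectation $\mu_xTn_x$ of them depart unmatched by time $T$, and $\mu_xTn_x+\sum_y\E[\Psi_{xy}+\Psi_{yx}]\le\lambda_xT$.
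\end{proof}

\section{Online Matching Policy}

Our policy, \RM, starts from an optimal solution of one of the two programs. Write $v^*$ for its value. If the program is LP-UB, set $n_x=\lambda_x/\mu_x$. In either case define
\[
p_{xy}=\frac{\alpha_{xy}}{n_x}\in[0,1],\qquad
\nu_x=\sum_y\lambda_yp_{xy},\qquad
\beta_y=\sum_x\alpha_{xy}\in[0,1],
\]
with $p_{xy}=0$ if $n_x=0$. Thus $\beta_y$ is the fraction of type $y$ that the LP matches with earlier agents.

\begin{algorithm}[ht]
\caption{\RM}\label{alg:main}
\SetKwInOut{Require}{require}
\Require{Offer probabilities $p_{xy}$, hold probabilities $h_y$, reserves $r_y\ge0$}
\BlankLine
\For{each arriving agent $j$, of type $y$}{
  \eIf{an independent coin of bias $h_y$ comes up heads}{
    let $j$ wait\;
  }{
    each other available agent, of type $x$, independently offers $v_{xy}$ with probability $p_{xy}$\;
    \eIf{some offer is strictly greater than $r_y$}{
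      match $j$ with an agent who made the largest offer\;
    }{
      let $j$ wait\;
    }
  }
}
\end{algorithm}

Ties are broken by a fixed order on types, and then by arrival time. An agent whose offer is declined stays available. Since a waiting agent is matched only when it makes an offer, an agent of type $x$ is taken from the pool at rate at most $\nu_x$, whatever the state of the market.

With LP-UB we hold nobody back, so $h_y=0$. With LP-ON we use
\begin{equation}\label{eq:hold}
h_y=\begin{cases}\frac35(1-\beta_y)&\text{if }\beta_y>0.58,\\[2pt] 0&\text{otherwise.}\end{cases}
\end{equation}
The LP asks a fraction $1-\beta_y$ of type $y$ to wait. When that fraction is small, we supply three fifths of it unconditionally. The reserve $r_y$ measures what later agents lose when an agent of type $y$ is matched on arrival. It is defined through~\eqref{eq:R} below.

\subsection{Analysis}

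We prove the following two guarantees.

\begin{theorem}\label{thm:online}
In the exponential model, one can compute in polynomial time parameters for which \RM{} has value at least $0.56$ times that of LP-ON, and hence at least $0.56$ times that of every online policy.
\end{theorem}

\begin{theorem}\label{thm:general}
Let $K\ge2$, suppose that $\E[D_x^2]\le K\,\E[D_x]^2$ for every type $x$, and put $\gamma=(1-e^{-K})/K$. There are parameters for which \RM{} has value at least $1-e^{-\gamma}$ times that of LP-UB. For $K=2$ this factor exceeds $0.351$, so the policy is a $2.85$-approximation to LP-UB.
\end{theorem}

\paragraph{Proof Strategy.}
Let $M_y(t)$ be the largest offer that an agent of type $y$ would receive if it arrived at time $t$ and were not held, with $M_y(t)=0$ if there is no offer. The probability that a type-$y$ agent arriving at time $t$ is matched on arrival is
\[
m_y(t)=(1-h_y)\Pr[M_y(t)>r_y].
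\]
We first bound the time average of $\Pr[M_y(t)>\theta]$ from below by an affine function of the time averages of the $m_x(t)$. This yields an affine lower bound on the value of the policy. For suitable reserves the bound is constant, so we may evaluate it at any point we like. To prove a ratio of $c$, we evaluate it at $m_x=c\beta_x$. We never need to know the true values of the $m_x$.

\paragraph{The Probability of a Good Offer.}
Fix a type $y$ and a threshold $\theta\ge0$, and let
\[
S=\{x: v_{xy}>\theta,\ \alpha_{xy}>0\},\qquad \alpha_y(\theta)=\sum_{x\in S}\alpha_{xy}\le\beta_y .
\]
For each type $x$ with $n_x>0$, which includes every $x\in S$, define
\[
g_x=\frac{\lambda_x}{n_x}\int_0^\infty e^{-\nu_xu}\Pr[D_x>u]\,du,
\qquad
f_x(u)=\lambda_xp_{xy}\,e^{-\nu_xu}\Pr[D_x>u].
\]
Then $0<g_x<\infty$ and $\int_0^\infty f_x=g_x\alpha_{xy}$. One can read $f_x(u)$ as the density of offers from type-$x$ agents who arrived $u$ time units ago, in a market where all of them wait and are then consumed at the full rate $\nu_x$.

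\begin{lemma}\label{lem:drift}
For any reserves and any $t>0$, there is an absolutely continuous function $G$ on $[0,t]$ with $G(0)=1$ and $G(t)=\Pr[M_y(t)\le\theta]$ such that, for almost every $s$,
\[
G'(s)\le-\sum_{x\in S}f_x(t-s)\,\max\big\{G(s)-m_x(s),\ h_xG(s)\big\}.
\]
\end{lemma}

\begin{proof}
Mark each arrival with its type, its patience, and the coins that the policy uses at that arrival. Let $\mathcal F_s$ be generated by the marked arrivals up to time $s$. This filtration reveals the departure times of agents who have arrived, although the policy does not see them.

Let $I(s)$ be the set of agents $i$ that are available at time $s$, have type $x_i\in S$, and have $d_i>t$. Define
\[
\pi_i(s)=p_{x_iy}\,e^{-\nu_{x_i}(t-s)},\qquad
Z(s)=\prod_{i\in I(s)}\big(1-\pi_i(s)\big),\qquad
G(s)=\E[Z(s)],
\]
and let $Z_{-i}(s)$ be the product with the factor for $i$ left out. The market starts empty, so $Z(0)=1$. Also, $Z(t)$ is the conditional probability of receiving no offer above $\theta$ at time $t$. This gives the two boundary values.

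A departure during $[0,t]$ does not change $I$. Therefore $Z$ changes in only three ways.
\begin{enumerate}
\item Between arrivals, it has derivative $-\sum_{i\in I}\nu_{x_i}\pi_iZ_{-i}$.
\item When an arriving agent is matched with some $i\in I$, it increases by $\pi_iZ_{-i}$. Given the past, this happens at some rate $\rho_i(s)\le\nu_{x_i}$.
\item When an agent of type $x\in S$ arrives, is left to wait, and has patience greater than $t-s$, it decreases by $p_{xy}e^{-\nu_x(t-s)}Z$.
\end{enumerate}
Let $J_x(s)$ be the conditional probability, given the past, that a type-$x$ agent arriving at time $s$ is left to wait. That decision is independent of the new agent's patience, so the third event has rate $\lambda_xJ_x(s)\Pr[D_x>t-s]$. Since $\sum_i\pi_iZ_{-i}\le1$, the derivative and the jumps are bounded. By Fact~\ref{fact:comp}, $G$ is absolutely continuous, and for almost every $s$,
\[
G'(s)=\E\Big[\sum_{i\in I(s)}(\rho_i(s)-\nu_{x_i})\,\pi_i(s)Z_{-i}(s)\Big]-\sum_{x\in S}f_x(t-s)\,\E[J_x(s)Z(s)].
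\]
The first term is at most zero. We bound the second in two ways. Since $Z\le1$, we have $J_xZ\ge Z-(1-J_x)$, and $\E[1-J_x(s)]=m_x(s)$. Since held agents are always left to wait, we also have $J_xZ\ge h_xZ$.
\end{proof}

We next decide which term of the maximum to use for each type at each lag $u=t-s$. The choice depends on a constant $z_0\in(0,1]$, to be fixed later. Let
\[
\eta(u)=\sum_{x\in S}\frac1{g_x}\int_u^\infty f_x,
\qquad
\chi_x(u)=\begin{cases}0&\text{if }h_x>0\text{ and }\eta(u)>z_0,\\ 1&\text{otherwise.}\end{cases}
\]
The function $\eta$ is nonincreasing, with $\eta(0)=\alpha_y(\theta)$ and $\eta(\infty)=0$. It is the part of the LP mass $\alpha_y(\theta)$ that we attribute to agents older than $u$. We will use the first term of the maximum when $\chi_x=1$ and the second when $\chi_x=0$. Accordingly, put
\[
k(u)=\sum_{x\in S}f_x(u)\big(\chi_x(u)+(1-\chi_x(u))h_x\big),
\qquad
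w(u)=\exp\Big(-\int_0^uk\Big),
\]
and define the coefficients
\[
A_y(\theta)=\int_0^\infty wk=1-w(\infty),
\qquad
B_{xy}(\theta)=\int_0^\infty wf_x\chi_x\quad(x\in S),
\]
with $B_{xy}(\theta)=0$ for $x\notin S$. These coefficients do not depend on the reserves. They depend on $\theta$ only through $S$, so they are step functions that vanish for $\theta\ge v_{\max}:=\max_{x,y}v_{xy}$. Moreover,
\begin{equation}\label{eq:colsum}
\sum_xB_{xy}(\theta)\le A_y(\theta)\le1 .
\end{equation}

For a horizon $T$, write $\bar m_x=\frac1T\int_0^Tm_x(t)\,dt$.

\begin{lemma}\label{lem:affine}
For any reserves,
\[
\frac1T\int_0^T\Pr[M_y(t)>\theta]\,dt\ \ge\ A_y(\theta)-\sum_xB_{xy}(\theta)\,\bar m_x-o(1)
\]
as $T\to\infty$, uniformly in $y$ and $\theta$.
\end{lemma}

\begin{proof}
Fix $t$ and write $u=t-s$. By Lemma~\ref{lem:drift}, for almost every $s$,
\[
\frac{d}{ds}\big[w(u)G(s)\big]=w(u)\big(k(u)G(s)+G'(s)\big)\le w(u)\sum_{x\in S}f_x(u)\chi_x(u)\,m_x(s).
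\]
Integrating over $s\in[0,t]$ gives
\[
\Pr[M_y(t)\le\theta]\le w(t)+\sum_{x\in S}\int_0^tw(u)f_x(u)\chi_x(u)\,m_x(t-u)\,du .
\]
Now average over $t\in[0,T]$. The average of $w(t)$ tends to $w(\infty)=1-A_y(\theta)$. Exchanging the order of integration shows that the average of the term for $x$ is at most $B_{xy}(\theta)\bar m_x$. The error is uniform because there are finitely many pairs $(y,S)$.
\end{proof}

To evaluate this bound at $m_x=c\beta_x$, we compare it with a function of the LP mass alone.

\begin{definition}
Let $c\in(0,1]$. Let $W:[0,1]\to[0,1]$ be continuous with $W(0)=0$, and continuously differentiable on each of $[0,z_0]$ and $[z_0,1]$; by $W'(z_0)$ we mean the left derivative. We call $W$ a \emph{$c$-profile} if, for every $x$ with $n_x>0$ and every $z\in[0,1]$,
\begin{align}
W'(z)&\le g_xh_x\big(1-W(z)\big)&&\text{if $h_x>0$ and $z>z_0$,}\tag{P1}\label{P1}\\
W'(z)&\le g_x\big(1-W(z)-c\beta_x\big)&&\text{otherwise,}\tag{P2}\label{P2}
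\end{align}
and if, for every type $y$,
\begin{equation}
(1-h_y)W(z)\ge cz\qquad\text{for all }z\in[0,\beta_y].\tag{P3}\label{P3}
\end{equation}
\end{definition}

\begin{lemma}\label{lem:profile}
If a $c$-profile exists, then for all $y$ and $\theta\ge0$,
\[
(1-h_y)\Big(A_y(\theta)-\sum_xB_{xy}(\theta)\,c\beta_x\Big)\ge c\,\alpha_y(\theta).
\]
\end{lemma}

\begin{proof}
The function $w(u)W(\eta(u))$ is absolutely continuous, and almost everywhere
\[
-\frac{d}{du}\big[wW(\eta)\big]
=w\sum_{x\in S}f_x\Big[\big(\chi_x+(1-\chi_x)h_x\big)W(\eta)+\frac{W'(\eta)}{g_x}\Big].
\]
The kink of $W$ is harmless, since $\eta'=0$ almost everywhere on the set where $\eta=z_0$. If $\chi_x=0$, the bracket is at most $h_x$ by~\eqref{P1}. If $\chi_x=1$, it is at most $1-c\beta_x$ by~\eqref{P2}. So the right side is at most $wk-\sum_{x\in S}wf_x\chi_x\,c\beta_x$. Integrating over $[0,\infty)$ gives
\[
W(\alpha_y(\theta))\le A_y(\theta)-\sum_xB_{xy}(\theta)\,c\beta_x .
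\]
The lemma now follows from~\eqref{P3}, because $\alpha_y(\theta)\le\beta_y$.
\end{proof}

\paragraph{Choosing the Reserves.}
For $r\in\mathbb R_{\ge0}^X$, define
\begin{equation}\label{eq:R}
R_x(r)=\frac1{\lambda_x}\sum_y\lambda_y(1-h_y)\int_{r_y}^\infty B_{xy}(\theta)\,d\theta .
\end{equation}
We would like $r=R(r)$. To allow for numerical error, call $r$ \emph{$\eps$-balanced} if
\[
\lambda_x\,|r_x-R_x(r)|\le\eps\lambda_xr_x+\eps v^*/|X|\qquad\text{for every }x .
\]

\begin{lemma}\label{lem:reserves}
There exist $0$-balanced reserves. In the exponential model, if $v^*>0$ and $z_0=\ln(1/c)$ for a fixed rational $c\in(1/e,1)$, then for any rational $\eps\in(0,1)$ one can compute $\eps$-balanced reserves in time polynomial in the input size and $1/\eps$.
\end{lemma}

For existence, let $\Lambda=v_{\max}\sum_y\lambda_y$. By~\eqref{eq:colsum}, the continuous map $R$ sends the box $\prod_x[0,\Lambda/\lambda_x]$ into itself, so it has a fixed point by Brouwer's theorem. The computation uses the fact that~\eqref{eq:colsum} also makes $R$ nonexpansive in a weighted $\ell_1$ norm. We give the details in Appendix~\ref{app:compute}.

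\begin{lemma}\label{lem:value}
If a $c$-profile exists and the reserves are $\eps$-balanced, with $0\le\eps<1$, then \RM{} has value at least $(c-3\eps)v^*$.
\end{lemma}

\begin{proof}
For $M,r\ge0$ we have $M\mathbf 1\{M>r\}=r\mathbf 1\{M>r\}+\int_r^\infty\mathbf 1\{M>\theta\}\,d\theta$. Every match is made at an arrival, so Fact~\ref{fact:comp} gives
\begin{equation}\label{eq:split}
V(T)=\sum_y\lambda_y\Big[r_y\bar m_y+(1-h_y)\int_{r_y}^\infty\frac1T\int_0^T\Pr[M_y(t)>\theta]\,dt\,d\theta\Big].
\end{equation}
Only $\theta<v_{\max}$ contributes. Hence Lemma~\ref{lem:affine} gives $V(T)\ge\Phi(\bar m)-o(1)$, where
\[
\Phi(m)=\sum_y\lambda_y\Big[r_ym_y+(1-h_y)\int_{r_y}^\infty\Big(A_y(\theta)-\sum_xB_{xy}(\theta)m_x\Big)d\theta\Big].
\]
By Lemma~\ref{lem:profile} and the bound $\alpha_y(\theta)\le\beta_y$,
\begin{equation}\label{eq:target}
\Phi(c\beta)\ge c\sum_y\lambda_y\Big[r_y\beta_y+\int_{r_y}^\infty\alpha_y(\theta)\,d\theta\Big]
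\ge c\sum_y\lambda_y\int_0^\infty\alpha_y(\theta)\,d\theta=c\,v^* .
\end{equation}
The function $\Phi$ is affine, and the coefficient of $m_x$ is $\lambda_x(r_x-R_x(r))$. If $\eps=0$, then $\Phi$ is constant and we are done.

In general, $|\bar m_x-c\beta_x|\le\min\{1,\bar m_x+c\beta_x\}$, so
\[
\Phi(\bar m)\ge\Phi(c\beta)-\eps\sum_x\lambda_xr_x\bar m_x-\eps\sum_x\lambda_xr_x\,c\beta_x-\eps v^* .
\]
The first sum is at most $V(T)$ by~\eqref{eq:split}. The second is at most $\Phi(c\beta)$ by the first inequality in~\eqref{eq:target}. Therefore $(1+\eps)V(T)\ge\big((1-\eps)c-\eps\big)v^*-o(1)$, which gives the claim since $c\le1$.
\end{proof}

\paragraph{Completing the Proofs.}
It remains to exhibit a profile for each program. For LP-ON, let
\begin{equation}\label{eq:W}
c=0.56001,\qquad z_0=\ln(1/c),\qquad
W(z)=\begin{cases}1-e^{-z}&\text{if }z\le z_0,\\ 1-c\,e^{-\frac35(z-z_0)}&\text{if }z>z_0.\end{cases}
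\end{equation}
The last digit of $c$ pays for the error in computing the reserves. We need two elementary inequalities, which are proved in Appendix~\ref{app:numeric}.

\begin{claim}\label{claim:numeric}
With $c$ and $W$ as in~\eqref{eq:W}:
\begin{enumerate}
\item[(a)] $(\frac25+\frac35\beta)\,(1-W(1))\ge c\beta$ for all $\beta\in[0,0.58]$;
\item[(b)] $(\frac25+\frac35\beta)\,W(\beta)\ge c\beta$ for all $\beta\in[0.58,1]$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:online}]
Solve LP-ON, and assume $v^*>0$ since otherwise there is nothing to prove. Choose the hold probabilities by~\eqref{eq:hold}. We check that $W$ is a $c$-profile.

Take $x$ with $n_x>0$. By the second constraint of LP-ON,
\[
0<n_x(\mu_x+\nu_x)=\mu_xn_x+\sum_y\alpha_{xy}\lambda_y\le\lambda_x(1-\beta_x).
\]
Hence $\beta_x<1$ and
\[
g_x=\frac{\lambda_x}{n_x(\mu_x+\nu_x)}\ge\frac1{1-\beta_x}.
\]
There are three cases.
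\begin{itemize}
\item If $z\le z_0$, then $W'(z)=1-W(z)\ge c$. So $1-W(z)-c\beta_x\ge(1-\beta_x)W'(z)$, and~\eqref{P2} holds.
\item If $z>z_0$ and $h_x>0$, then $W'(z)=\frac35(1-W(z))$ and $g_xh_x\ge\frac35$. So~\eqref{P1} holds.
\item If $z>z_0$ and $h_x=0$, then $\beta_x\le0.58$. Since $W$ is increasing, Claim~\ref{claim:numeric}(a) gives $c\beta_x\le(\frac25+\frac35\beta_x)(1-W(z))$. Thus
\[
1-W(z)-c\beta_x\ge\tfrac35(1-\beta_x)(1-W(z))=(1-\beta_x)W'(z),
\]
and~\eqref{P2} holds.
\end{itemize}

For~\eqref{P3}, note that $W$ is concave, so $W(z)/z$ is nonincreasing. If $\beta_y>0.58$, then $1-h_y=\frac25+\frac35\beta_y$, and~\eqref{P3} follows from Claim~\ref{claim:numeric}(b) at $\beta=\beta_y$. Otherwise $h_y=0$, and it follows from Claim~\ref{claim:numeric}(b) at $\beta=1$.

Finally, compute $\eps$-balanced reserves with $\eps=10^{-6}$, using Lemma~\ref{lem:reserves}. By Lemma~\ref{lem:value}, the policy has value at least $(c-3\eps)v^*\ge0.56\,v^*$. Lemma~\ref{lem:ub} gives the comparison with online policies.
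\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Solve LP-UB, and take $h_y=0$ for all $y$, $z_0=1$, and $0$-balanced reserves. Let $c=1-e^{-\gamma}$ and $W(z)=1-e^{-\gamma z}$. By Lemma~\ref{lem:value}, it suffices to show that $W$ is a $c$-profile. Condition~\eqref{P1} is vacuous, and~\eqref{P3} holds because $W$ is concave with $W(1)=c$.

For~\eqref{P2}, take $x$ with $n_x=\lambda_x/\mu_x>0$. The second constraint of LP-UB gives $\nu_x\le(1-\beta_x)\mu_x$. Let $\varphi(b)=b/(1-e^{-b})$, with $\varphi(0)=1$. Weighting by $\mu_xD_x$ defines a probability measure, and Jensen's inequality under this measure gives
\[
g_x=\int_0^1\E\big[\mu_xD_x\,e^{-\xi\nu_xD_x}\big]d\xi
\ge\int_0^1e^{-\xi\nu_x\mu_x\E[D_x^2]}\,d\xi
\ge\int_0^1e^{-\xi K(1-\beta_x)}\,d\xi=\frac1{\varphi(K(1-\beta_x))}.
\]
The function $\varphi(b)=\frac b2+\frac b2\coth\frac b2$ is convex, since $(b\coth b)''=2(b\coth b-1)/\sinh^2b\ge0$. As $\varphi(K)=1/\gamma$, it follows that
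\[
\gamma/g_x\le(1-\beta_x)+\beta_x\gamma=1-\beta_x(1-\gamma).
\]
Since $K\ge2$, we have $\gamma\le(1-e^{-2})/2<0.433$, so $c/(1-c)=e^\gamma-1<0.55<1-\gamma$. Using $1-W(z)\ge1-c$, we conclude that
\[
1-W(z)-c\beta_x\ge(1-W(z))\Big(1-\frac{c\beta_x}{1-c}\Big)\ge(1-W(z))\frac{\gamma}{g_x}=\frac{W'(z)}{g_x}.
\]
This is~\eqref{P2}. For $K=2$ we have $\gamma=0.43233\ldots$ and $c=0.35100\ldots$.
\end{proof}

\begin{remark}
Relative to LP-UB, the factor in Theorem~\ref{thm:general} is asymptotically optimal as $K\to\infty$. Take two types $x$ and $y$, each with arrival rate $1$, where only a match between $x$ and $y$ has value, equal to $1$. Let $D_y=0$, and let $D_x$ be $K$ with probability $1/K$ and $0$ otherwise. Then LP-UB has value $1$. An agent of type $x$ sees an arrival of type $y$ with probability $\gamma$, so no policy has value above $\gamma$. The ratio $(1-e^{-\gamma})/\gamma$ tends to $1$.
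\end{remark}

Finally, the gain against online policies need not cost anything against hindsight. We use the main result of Arnosti et al.~\cite{ANNS}: in the exponential model, one can compute in polynomial time a static priority policy whose value is at least half of the optimum in hindsight. Such a policy matches each arrival with the first available type on a fixed list for the arriving type, and lets the agent wait if there is none.

\begin{corollary}\label{cor:both}
In the exponential model with finite departure rates, one can compute in polynomial time a single online policy whose value is at least $1/2$ of the optimum in hindsight and at least $0.56$ of the optimal online value.
\end{corollary}

\begin{proof}
Let $V_1$ and $V_2$ be the values of the policy of Theorem~\ref{thm:online} and the policy of~\cite{ANNS}. Both regenerate whenever the set of present agents becomes empty, and these cycles have finite expected length and reward. By the renewal-reward theorem, their average rewards converge to $V_1$ and $V_2$, almost surely and in expectation.

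Simulate both policies from time $0$ on the observed arrivals, using privately drawn patiences and coins. Divide time into epochs of lengths $1,2,3,\dots$. In each epoch, ignore all agents from earlier epochs and follow the policy whose simulation had earned more when the epoch began. The probability of choosing a policy of value $\max\{V_1,V_2\}$ tends to $1$. Given that policy $b$ is chosen for the epoch of length $\ell$, the expected reward in that epoch is $\ell(V_b+o(1))$. So the combined policy has value $\max\{V_1,V_2\}$.
\end{proof}

\appendix

\section{Omitted Proofs}

\subsection{Computing the Reserves}\label{app:compute}

We prove the second part of Lemma~\ref{lem:reserves}. Let $\delta=\eps v^*/(4|X|\Lambda)$. Since $v^*$ is the positive value of a rational LP, $\log(1/\delta)$ is polynomial in the input size and $\log(1/\eps)$.

\paragraph{Approximating the coefficients.}
We first compute rationals $\tilde B_{xy}(\theta)\ge0$ such that
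\begin{equation}\label{eq:approx}
(1-\eps/2)B_{xy}(\theta)-\delta\le\tilde B_{xy}(\theta)\le(1-\eps/4)B_{xy}(\theta).
\end{equation}
Each $y$ gives at most $|X|$ nonempty sets $S$, so there are at most $|X|^3$ numbers to compute. Fix one of them and call it $B$.

With $\kappa_x=\mu_x+\nu_x$, we have $f_x(u)=\lambda_xp_{xy}e^{-\kappa_xu}$ and $\eta(u)=\sum_{x\in S}\alpha_{xy}e^{-\kappa_xu}$. Let $u_0$ be the least $u\ge0$ with $\eta(u)\le z_0$. On each side of $u_0$, the function $-\ln w(u)=\int_0^uk$ is an explicit sum of exponentials. Also $B=\int_{u_x}^\infty wf_x$, where $u_x=u_0$ if $h_x>0$ and $u_x=0$ otherwise.

Choose $U\ge u_x$, of polynomial bit length, with $\int_U^\infty f_x\le\delta/4$. Starting at $u_x$, place grid points by bisection so that $-\ln w$ increases by between $\eps/16$ and $\eps/8$ across each cell. Stop on reaching $U$, where the last increase may be smaller, or once $w\le\delta/4$. This takes $O(\eps^{-1}\log(1/\delta))$ cells. The part of $B$ beyond the last grid point is at most $\delta/4$. In the first case this holds by the choice of $U$, and in the second because $\int_u^\infty wf_x\chi_x\le\int_u^\infty wk\le w(u)$.

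On each cell, replace $w$ by its value at the right endpoint and integrate $f_x$ exactly. The resulting sum $L$ satisfies $(1-\eps/8)(B-\delta/4)\le L\le B$. Any nonnegative rational $\tilde B$ with $0\le(1-\eps/4)L-\tilde B\le\delta/2$ then satisfies~\eqref{eq:approx}.

Polynomially many bits of precision suffice for these steps. Indeed, all positive rates and coefficients lie between $2^{-\mathrm{poly}}$ and $2^{\mathrm{poly}}$, and the expressions being evaluated are $2^{\mathrm{poly}}$-Lipschitz in $u_0$ and the grid points. The point $u_0$ can be located by bisection because $-\eta'\ge\eta\cdot\min_{x\in S}\kappa_x$.

\paragraph{Iterating the map.}
Define $\tilde R$ by~\eqref{eq:R} with $\tilde B$ in place of $B$, and let $\|r\|=\sum_x\lambda_x|r_x|$. By~\eqref{eq:colsum} and~\eqref{eq:approx},
\[
\|\tilde R(r)-\tilde R(r')\|\le\sum_y\lambda_y\Big|\int_{r_y}^{r'_y}\sum_x\tilde B_{xy}(\theta)\,d\theta\Big|\le(1-\eps/4)\,\|r-r'\| .
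\]
Also $\|\tilde R(0)\|\le\Lambda$. So $O(\eps^{-1}\log(1/\delta))$ iterations of $\tilde R$, starting from $0$, produce $r\ge0$ with $\|r-\tilde R(r)\|\le\delta\Lambda$. The map $\tilde R$ is piecewise affine with fixed rational coefficients, so the iterates have polynomial bit length.

By~\eqref{eq:approx}, we have $\tilde B\le B\le(1+\eps)\tilde B+2\delta$, and both $B$ and $\tilde B$ vanish for $\theta\ge v_{\max}$. Hence
\[
0\le\lambda_x\big(R_x(r)-\tilde R_x(r)\big)\le\eps\lambda_x\tilde R_x(r)+2\delta\Lambda\le\eps\lambda_xr_x+3\delta\Lambda .
\]
It follows that $\lambda_x|r_x-R_x(r)|\le\eps\lambda_xr_x+4\delta\Lambda=\eps\lambda_xr_x+\eps v^*/|X|$, so $r$ is $\eps$-balanced.\qed

\subsection{Proof of Claim~\ref{claim:numeric}}\label{app:numeric}

Note that $0.579<z_0<0.58$.

For part (a), the function $\beta/(\frac25+\frac35\beta)$ is increasing. So for $\beta\le0.58$,
\[
\frac{\beta}{\frac25+\frac35\beta}\le\frac{0.58}{0.748}<0.776<e^{-0.2526}<e^{-\frac35(1-z_0)}=\frac{1-W(1)}{c}.
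\]

For part (b), we have $\beta>z_0$, so $1-W(\beta)=c^{2/5}e^{-3\beta/5}$. Rearranging and taking logarithms, the claim becomes $F(\beta,c)\ge0$, where
\[
F(\beta,c)=\ln\frac{2+(3-5c)\beta}{2+3\beta}+\frac35\beta-\frac25\ln c .
\]
First consider $F(\beta,0.56)$. It is convex in $\beta\in[0,1]$, since its second derivative is
\[
\frac9{(2+3\beta)^2}-\frac1{(10+\beta)^2}>0 .
\]
At $\beta=7/9$ its value is
\[
\ln\frac{97}{195}+\frac7{15}-\frac25\ln0.56>-0.698289+0.466666+0.231927>0.0003,
\]
and its slope is $\frac9{97}-\frac9{13}+\frac35=\frac3{6305}$, which lies in $(0,0.0005)$. A convex function lies above its tangent, and $7/9-0.58<0.2$. Therefore $F(\beta,0.56)>0.0002$ for all $\beta\in[0.58,1]$.

Finally, for $c\in[0.56,0.56001]$ and $\beta\in[0,1]$,
\[
\Big|\frac{\partial F}{\partial c}\Big|=\frac{5\beta}{2+(3-5c)\beta}+\frac2{5c}<4 .
\]
Hence $F(\beta,0.56001)>0.0002-0.00004>0$ on $[0.58,1]$.\qed

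\end{document}
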